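\documentclass[12pt]{article}

\usepackage[a4paper, total={6.2in, 8.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Set}{\mathbf{Set}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Positively closed $Sh(B)$-valued models, stalk by stalk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a complete Boolean algebra with the topology of finite joins. Kanalas characterized the positively closed $Sh(B)$-valued models of a coherent theory by a local condition, and showed that they need not be strongly positively closed.

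We give a short direct proof. The compactness theorem is applied to each stalk separately, and a retraction from a power set onto $B$ assembles the resulting homomorphisms. The argument does not need the assumption of disjoint coproducts.

We also give a short proof of the accompanying characterizations for $L^g_{\kappa\kappa}$, with $\kappa$ weakly compact.
\end{abstract}

\tableofcontents

\section{Introduction}

A model of a coherent theory in $Sh(X)$ is a family of ordinary models that varies continuously over the space $X$. When $X$ is the Stone space of a Boolean algebra $B$, this topos is $Sh(B)=Sh(B,\tau_{coh})$, whose covers are the finite joins. For instance, every commutative von Neumann regular ring is the ring of global sections of a field in such a topos \cite{pierce}. The ultraproducts of an $I$-indexed family of models are the stalks of a single model in $Sh(2^I)$, see \cite{ellerman}.

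A model is positively closed if no homomorphism to another model makes a new positive existential formula true of its elements. It is strongly positively closed if every tuple satisfies, locally, either a given positive existential formula or one that is incompatible with it. In $\Set$ the two conditions agree \cite[Lemme 14]{byp}. The main theorem of Kanalas \cite{posclosed} says that for complete $B$ they can differ in $Sh(B)$, and that positive closedness is still equivalent to an explicit condition on definable sets \cite[Theorem 5.20 and Example 5.25]{posclosed}. (Numbers refer to the arXiv version.) Our aim is to prove this with as little machinery as possible.

The proof in \cite{posclosed} translates homomorphisms out of a model $M$ into maps $\beta$ to a type space functor, and these into homomorphisms out of a lattice $L^1(\Gamma M)$, whose retractions onto $B$ are then analysed. To get back from $\beta$ to a model it realizes a type of an auxiliary category $\Cc_{M,\beta}$, a step which occupies the appendix of that paper. We use none of these constructions. The point is that \emph{arbitrary} homomorphisms out of the stalks of $M$, chosen with no regard to continuity, can be assembled into one homomorphism out of $M$. So the classical argument can be run at each point separately.

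Section 2 fixes the notation. Section 3 contains the two ingredients, Propositions \ref{stalk} and \ref{assemble}. In Section 4 we deduce the main theorem (Theorem \ref{main} and Example \ref{example}) and, as a by-product, a positive answer to \cite[Question 5.22]{posclosed}. Beyond basic sheaf theory and Stone duality, this uses only completeness and compactness for first-order logic and Sikorski's extension theorem.

Kanalas also gives characterizations in terms of $L^1(\Gamma M)$ that hold for $L^g_{\kappa\kappa}$ with $\kappa$ weakly compact \cite[Theorems 5.10 and 5.15]{posclosed}. There stalks need not be available. Section 5, which is independent of Sections 3 and 4, proves these theorems under their original hypotheses. The simplification there is that the ordinary diagram of $\Gamma M$ can take the place of $\Cc_{M,\beta}$.

We close with the origins of the ideas. Topos-valued positively closed and strongly positively closed models were studied by Kamsma and Wrigley \cite{kw}. Our definitions, and the device of extending a local section of $x$ to a global section of $x\sqcup 1$, are taken from \cite{posclosed}. Proposition \ref{stalk} is the classical diagram argument behind \cite[Lemme 14]{byp}. Moving a product sheaf along a retraction $2^I\to B$ is how Kanalas shows that $Sh(B)$ realizes types \cite[Theorem 3.5]{posclosed}. What we add is that, when $I$ is the Stone space itself, the same construction produces homomorphisms out of a given model. A different way of building models over a complete Boolean algebra is Ulrich's compactness theorem \cite{ulrich}.

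\section{Types of sections}

Let $\kappa$ be $\omega$ or a weakly compact cardinal. For the main theorem only $\kappa=\omega$ is needed, and then ``$\kappa$-coherent'' means coherent. In general, a category is \emph{$\kappa$-coherent} if it has $\kappa$-small limits, pullback-stable effective epi--mono factorizations and pullback-stable $\kappa$-small unions, and if the branches of any continuous cotree of $\kappa$-small covers, with all branches shorter than $\kappa$, cover its root \cite[Definition 2.3]{bvalued}. A functor is $\kappa$-coherent if it preserves $\kappa$-small limits, effective epis and $\kappa$-small unions. A \emph{$\kappa$-homomorphism} of lattices preserves $\kappa$-small meets and joins.

Throughout, $\Cc$ is a small $\kappa$-coherent category and $B$ is a $\kappa$-coherent Boolean algebra. The topos $Sh(B)$ is formed with $\kappa$-small joins as covers. A \emph{model} is a $\kappa$-coherent functor $\Cc\to Sh(B)$, and a \emph{homomorphism} is a natural transformation between models. The subterminal objects of $Sh(B)$ form the frame $Id_\kappa(B)$ of ideals closed under $\kappa$-small joins. We identify $b\in B$ with the ideal ${\downarrow}b$.

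\begin{definition}
For a model $M$, a section $s\in Mx(b)$ and a subobject $u\hookrightarrow x$, put
\[
\tv{s\in u}=\{c\leq b: s|_c\in Mu(c)\},\qquad
\tv{s\perp u}=\bigvee_{v\hookrightarrow x,\ u\cap v=\emptyset}\tv{s\in v}.
\]
Both are elements of $Id_\kappa(B)$ below $b$.
\end{definition}

Since $\tv{s\in u}$ is the pullback of $Mu$ along $s:b\to Mx$, we have:
\begin{itemize}
\item[(T1)] $u\mapsto\tv{s\in u}$ is a $\kappa$-homomorphism $Sub_\Cc(x)\to Id_\kappa({\downarrow}b)$;
\item[(T2)] $\tv{Mf(s)\in v}=\tv{s\in f^{-1}v}$ for $f:x\to y$ and $v\hookrightarrow y$;
\item[(T3)] $\tv{s|_c\in u}=c\wedge\tv{s\in u}$ for $c\leq b$.
\end{itemize}

\begin{definition}
A homomorphism $\alpha:M\Rightarrow N$ is \emph{elementary} if $\alpha_x^{-1}(Nu)=Mu$ for all $u\hookrightarrow x$. The model $M$ is \emph{positively closed} if all homomorphisms out of it are elementary. It is \emph{strongly positively closed} if $Mx=Mu\cup\bigcup_{u\cap v=\emptyset}Mv$ for all $u\hookrightarrow x$.
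\end{definition}

Equality of subsheaves can be tested on sections. So $\alpha$ is elementary iff $\tv{\alpha s\in u}=\tv{s\in u}$ for all $s\in Mx(b)$ and $u\hookrightarrow x$, and $M$ is strongly positively closed iff $\tv{s\in u}\vee\tv{s\perp u}=b$ for all such $s$ and $u$.

\begin{proposition}\label{bounds}
Every homomorphism $\alpha:M\Rightarrow N$ satisfies
\[
\tv{s\in u}\leq\tv{\alpha s\in u}\qquad\text{and}\qquad\tv{\alpha s\in u}\wedge\tv{s\perp u}=\bot .
\]
\end{proposition}

\begin{proof}
The inequality is naturality of $\alpha$ at $u\hookrightarrow x$. If $u\cap v=\emptyset$, the same inequality for $v$ gives $\tv{\alpha s\in u}\wedge\tv{s\in v}\leq\tv{\alpha s\in u\cap v}=\bot$. Now take the join over $v$.
\end{proof}

\begin{remark}\label{global}
Suppose that $\Cc$ has finite disjoint coproducts. Models preserve them. For $s\in Mx(b)$ let $\widetilde{s}\in M(x\sqcup 1)(\top)$ be the section which is $s$ over $b$ and is the point $*$ of the second summand over $\neg b$. Regarding $u\hookrightarrow x$ as a subobject of $x\sqcup 1$, we have
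\begin{equation}\label{tilde}
\tv{\widetilde{s}\in u}=\tv{s\in u}.
\end{equation}
Indeed, by (T1)--(T3) the left side meets $b$ in $\tv{s\in u}$ and meets $\neg b$ in $\tv{*\in\emptyset}=\bot$. Also $\alpha\widetilde{s}=\widetilde{\alpha s}$ for any homomorphism $\alpha$. Hence $\alpha$ is elementary as soon as $\tv{\alpha s\in u}=\tv{s\in u}$ holds for global sections.
\end{remark}

\section{Maps out of the stalks}

In this section and the next, $\kappa=\omega$ and $B$ is complete. We identify $B$ with the algebra of clopen subsets of its Stone space $X$, so that $Sh(B)=Sh(X)$ and ideals are open sets. A model $M$ has a stalk $M_p:\Cc\to\Set$ at each $p\in X$, which is a coherent functor, and
\[
\tv{s\in u}=\{p\in b: s_p\in M_pu\}.
\]
We use the following textbook facts.
\begin{itemize}
\item Coherent functors $\Cc\to\Set$ are the models of a first-order theory with a sort for each object and a function symbol for each arrow. By the completeness theorem, each non-initial object of $\Cc$ is non-empty in one of them. See \cite[Chapter 3]{makkai}.
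\item Since $B$ is complete, the closure of an open subset of $X$ is clopen, and the join of a family in $B$ is the closure of its union. See \cite{halmos}.
\item A homomorphism from a subalgebra of a Boolean algebra $A$ to a complete Boolean algebra extends to $A$. This is Sikorski's theorem \cite{sikorski}.
\end{itemize}

First we treat a single stalk.

\begin{proposition}\label{stalk}
Let $F:\Cc\to\Set$ be coherent, $a\in Fx$ and $u\hookrightarrow x$. Suppose that $a\notin Fv$ for every $v\hookrightarrow x$ with $u\cap v=\emptyset$. Then there are a coherent $K:\Cc\to\Set$ and $h:F\Rightarrow K$ with $h(a)\in Ku$.
\end{proposition}

\begin{proof}
Extend the theory of coherent functors by a constant $\underline{d}$ of sort $y$ for each object $y$ and each $d\in Fy$, by the equations $f(\underline{d})=\underline{Ff(d)}$, and by the sentence saying that $\underline{a}$ lies in $u$. A model of the extended theory is a pair $(K,h)$ as required. By compactness it suffices to satisfy finitely many of the new axioms. (As sorts may be empty, we code them by predicates and count the sorting of the constants among the new axioms.)

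Let these axioms involve the elements $a=d_1,\dots,d_n$, of sorts $x=y_1,\dots,y_n$. Their equations define an intersection of equalizers $w\hookrightarrow y_1\times\dots\times y_n$, and $(d_1,\dots,d_n)\in Fw$. Let $v\hookrightarrow x$ be the image of $w$ under the first projection. Then $a\in Fv$, so $u\cap v\neq\emptyset$. By completeness, some coherent $G:\Cc\to\Set$ has an element in $Gu\cap Gv$. This element is the first coordinate of a tuple in $Gw$, and that tuple satisfies the given axioms.
\end{proof}

Now we assemble such homomorphisms. No compatibility between different points is assumed.

\begin{proposition}\label{assemble}
Let $M$ be a model. For each $p\in X$ let $K_p:\Cc\to\Set$ be coherent and let $h_p:M_p\Rightarrow K_p$ be a natural transformation. Then there are a model $N$ and a homomorphism $\alpha:M\Rightarrow N$ such that, for all $s\in Mx(b)$ and $u\hookrightarrow x$,
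\[
h_p(s_p)\in K_pu\ \text{ for all }p\in b\qquad\Longrightarrow\qquad\alpha s\in Nu(b).
\]
\end{proposition}

\begin{proof}
For an arbitrary subset $J\subseteq X$ put $Kx(J)=\prod_{p\in J}K_px$. This defines a functor $K:\Cc\to Sh(2^X)$, where covers in $2^X$ are finite unions. It preserves finite limits and effective epis, because products of sets preserve limits and surjections. It preserves finite unions, because $K\emptyset(J)$ is empty for $J\neq\emptyset$, and a section $(a_p)_{p\in J}$ of $K(u\cup v)$ lies in $Ku$ over $\{p\in J:a_p\in K_pu\}$ and in $Kv$ over the rest of $J$. So $K$ is coherent.

By Sikorski's theorem, the identity of $B$ extends to a Boolean homomorphism $\rho:2^X\to B$. This is a morphism of sites, so the functor $Sh(B)\to Sh(2^X)$, $A\mapsto A\circ\rho$, has a left exact left adjoint $\rho^*$. Then $N=\rho^*K$ is a model, and the unit of the adjunction consists of maps $\eta:Kx(J)\to Nx(\rho J)$, natural in $x$ and $J$. Define $\alpha$ to be
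\[
Mx(b)\xrightarrow{\ s\,\mapsto\,(h_p(s_p))_{p\in b}\ }Kx(b)\xrightarrow{\ \eta\ }Nx(\rho b)=Nx(b).
\]
Both maps are natural in $x$ and in $b\in B$. If the first sends $s$ into $Ku(b)$, then the second sends the result into $Nu(b)$, by naturality at $u\hookrightarrow x$.
\end{proof}

\section{Positively closed models}

We can now prove the characterization. The equivalence of 1 and 3 below is \cite[Theorem 5.20]{posclosed}.

\begin{theorem}\label{main}
Let $\Cc$ be a coherent category, $B$ a complete Boolean algebra and $M:\Cc\to Sh(B,\tau_{coh})$ a model. The following are equivalent:
\begin{enumerate}
\item $M$ is positively closed.
\item $\tv{s\in u}=b\setminus\overline{\tv{s\perp u}}$ for all $u\hookrightarrow x$, $b\in B$ and $s\in Mx(b)$.
\end{enumerate}
If $\Cc$ has finite disjoint coproducts, they are also equivalent to:
\begin{enumerate}
\item[3.] For all $u\hookrightarrow x$ and $s\in Mx(\top)$, the set $\{b\in B:s|_b\in Mu(b)\}$ has a greatest element $b_0$, and in $B$
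\[
\neg b_0=\bigvee\{b\in B: s|_b\in Mv(b)\text{ for some }v\hookrightarrow x\text{ with }u\cap v=\emptyset\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Given $s\in Mx(b)$ and $u\hookrightarrow x$, write $c=b\setminus\overline{\tv{s\perp u}}$. This set is clopen, and it is the largest open subset of $b$ disjoint from $\tv{s\perp u}$. By Proposition \ref{bounds}, every homomorphism $\alpha$ out of $M$ satisfies
\begin{equation}\label{sandwich}
\tv{s\in u}\subseteq\tv{\alpha s\in u}\subseteq c.
\end{equation}

\fbox{$2\Rightarrow 1$} The two ends of \eqref{sandwich} agree, so every $\alpha$ is elementary.

\fbox{$1\Rightarrow 2$} For $p\in c$ the germ $s_p$ lies in no $M_pv$ with $u\cap v=\emptyset$. So Proposition \ref{stalk} gives $h_p:M_p\Rightarrow K_p$ with $h_p(s_p)\in K_pu$. For $p\notin c$ let $h_p$ be the identity. Proposition \ref{assemble}, applied to the section $s|_c$, gives $\alpha:M\Rightarrow N$ with $c\subseteq\tv{\alpha s\in u}$. Since $\alpha$ is elementary, both inclusions in \eqref{sandwich} are equalities.

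\fbox{$2\Rightarrow 3\Rightarrow 1$} Let $s$ be global. The element $b_0$ exists iff the open set $\tv{s\in u}$ is clopen, and then the two are equal. The clopen sets in the displayed join have union $\tv{s\perp u}$, so their join is $\overline{\tv{s\perp u}}$. Thus 3 is exactly 2 restricted to global sections. It implies 1 by \eqref{sandwich} and Remark \ref{global}.
\end{proof}

Strong positive closedness is condition 2 without the closure. One non-isolated point is enough to separate the two notions. The lattice below is a sublattice of the one in \cite[Example 5.25]{posclosed}, for which everything can be checked from the definitions.

\begin{example}\label{example}
Let $B$ be any infinite complete Boolean algebra. The infinite compact space $X$ has a non-isolated point $p$. Let $\Cc$ be the lattice of sets $b$ and $b\cup\{p\}$, for $b\in B$, viewed as a coherent category. Its models are the lattice homomorphisms from $\Cc$ to the open sets of $X$, and homomorphisms of models are pointwise inclusions.

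Each $z\in\Cc$ agrees away from $p$ with a clopen set $Mz$, which is unique because $p$ is not isolated. By uniqueness $M$ is a lattice homomorphism. It has $Mb=b$ and $M\{p\}=\emptyset$.

$M$ is positively closed. If $M\leq N$, then $Nb\supseteq b$ and $N(\neg b)\supseteq\neg b$ are disjoint, so $Nb=b$. The open set $N\{p\}$ therefore lies in every clopen neighbourhood of $p$, so it is empty. Hence $N=M$.

$M$ is not strongly positively closed. For $u=\{p\}\hookrightarrow X$, the elements $v$ disjoint from $u$ are the clopen sets avoiding $p$. So $Mu\cup\bigcup_vMv=X\setminus\{p\}\neq X$.
\end{example}

This completes the proof of the main theorem. With the canonical topology, where all joins are covers, the difference disappears. This answers \cite[Question 5.22]{posclosed}.

\begin{corollary}
Let $\Cc$ be coherent and $B$ complete. A coherent functor $M:\Cc\to Sh(B,\tau_{can})$ is positively closed (among coherent functors to this topos) iff it is strongly positively closed.
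\end{corollary}

\begin{proof}
\fbox{$\Leftarrow$} For $\alpha:M\Rightarrow N$, the subobject $\alpha_x^{-1}(Nu)$ contains $Mu$ and is disjoint from each $Mv$ with $u\cap v=\emptyset$. So it equals $Mu$.

\fbox{$\Rightarrow$} The inclusion $Sh(B,\tau_{can})\subseteq Sh(B,\tau_{coh})$ preserves limits and the initial object. Every $\tau_{can}$-cover is refined by a partition, over which any choice of sections can be glued. Hence epis of $\tau_{can}$-sheaves are surjective on sections, and a section of a union $A\cup A'$ over $b$ lies in $A$ over some $c\leq b$ and in $A'$ over $b\wedge\neg c$. So the inclusion is coherent, and $M$ is also a model in $Sh(B,\tau_{coh})$.

It is positively closed there. Indeed, given $\alpha:M\Rightarrow N$, its composite with the map from $N$ to its $\tau_{can}$-sheafification is elementary by assumption. Then $\alpha$ is elementary by the inequality in Proposition \ref{bounds}. By Theorem \ref{main}, $\tv{s\in u}\cup\tv{s\perp u}$ is dense in $b$ for each $s\in Mx(b)$. So the clopen sets over which $s$ lies in $Mu$, or in some $Mv$ with $u\cap v=\emptyset$, form a $\tau_{can}$-cover of $b$.
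\end{proof}

\section{The lattice invariant}

Now $\kappa$ is again $\omega$ or weakly compact, and $B$ is any $\kappa$-coherent Boolean algebra. We assume that $\Cc$ has finite disjoint coproducts (\cite{posclosed} assumes $\kappa$-small ones). We fix a model $M$ and write $\Gamma Mx=Mx(\top)$. The next two definitions are from \cite{posclosed}.

\begin{definition}
The \emph{type space functor} $S_\Cc$ sends $x$ to the sheaf whose sections over $b$ are the $\kappa$-homomorphisms $Sub_\Cc(x)\to Id_\kappa({\downarrow}b)$. An arrow $f$ acts by precomposition with $f^{-1}$, and restriction to $c$ acts by meeting with $c$. So a natural transformation $\beta:M\Rightarrow S_\Cc$ is an assignment $(s,u)\mapsto\beta(s)(u)$ obeying (T1)--(T3). One example is $tp_M(s)(u)=\tv{s\in u}$.

The topos $Sh(B)$ \emph{can realize $\kappa$-types} if for every small $\kappa$-coherent $\Dd$ and every $\kappa$-homomorphism $r:Sub_\Dd(1)\to Id_\kappa(B)$ there is a $\kappa$-coherent $\chi:\Dd\to Sh(B)$ with $r\leq\chi$ on $Sub_\Dd(1)$.
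\end{definition}

For general toposes the analogous property can fail, already when $\kappa=\omega$ \cite{rw}.

\begin{definition}
Let $\int\Gamma M$ be the category of pairs $(x,s)$ with $s\in\Gamma Mx$. Put
\[
L=L^1(\Gamma M)=\colim_{(x,s)\in(\int\Gamma M)^{op}}Sub_\Cc(x),
\]
and write $[u,s]$ for the class of $u\hookrightarrow x$ at the index $(x,s)$. Let $e_b\in\Gamma M(1\sqcup 1)$ be $\widetilde{*}$, for the unique $*\in M1(b)$. Define $\psi:B\to L$ by $\psi(b)=[1\sqcup\emptyset,e_b]$.
\end{definition}

The colimit is $\kappa$-filtered, since $\Gamma M$ preserves $\kappa$-small limits. So $\kappa$-small meets and joins in $L$ are computed at a single index, and an equation holds in $L$ iff it holds at some index. The symmetry of $1\sqcup 1$ takes $e_b$ to $e_{\neg b}$, so $\psi(\neg b)=[\emptyset\sqcup 1,e_b]$ is the complement of $\psi(b)$.

By (T1) and (T2), each $\beta:M\Rightarrow S_\Cc$ induces a $\kappa$-homomorphism $r_\beta:L\to Id_\kappa(B)$ with $r_\beta[u,s]=\beta(s)(u)$. The proof of \eqref{tilde} used only (T1)--(T3), so for every $s\in Mx(b)$
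\begin{equation}\label{rbeta}
r_\beta[u,\widetilde{s}\,]=\beta(s)(u),\qquad\text{and in particular}\qquad r_\beta\psi(b)=b.
\end{equation}
We write $t=r_{tp_M}$. The next proposition identifies $t$ with the map called $\downarrow$ in \cite{posclosed}. Its second assertion reproves \cite[Proposition 4.3]{bvalued} in the form that we need.

\begin{proposition}\label{psi}
For $b\in B$ and $\ell\in L$ we have $\psi(b)\leq\ell$ iff $b\leq t(\ell)$. The map $\psi$ is an isomorphism from $B$ onto the algebra of complemented elements of $L$.
\end{proposition}

\begin{proof}
If $t[u,s]=\top$, then $s\in\Gamma Mu$, and pulling back along $(u,s)\to(x,s)$ shows $[u,s]=\top$. So $t$ reflects $\top$, and
\[
\psi(b)\leq\ell\iff\ell\vee\psi(\neg b)=\top\iff t(\ell)\vee\neg b=\top\iff b\leq t(\ell).
\]
Taking $\ell=\psi(c)$ shows that $\psi$ is an order embedding. If $\ell$ has a complement $\ell'$, then $t(\ell)\vee t(\ell')=\top$, so some $b$ has $b\leq t(\ell)$ and $\neg b\leq t(\ell')$. Then $\psi(b)\leq\ell$ and $\psi(\neg b)\leq\ell'$, which forces $\ell=\psi(b)$.
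\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{posclosed}}]
The following are equivalent:
\begin{enumerate}
\item $M$ is strongly positively closed.
\item $L$ is a Boolean algebra.
\item $L\cong B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{psi} gives $2\Leftrightarrow 3$.

\fbox{$1\Rightarrow 2$} For global $s$ we have $\top=\tv{s\in u}\vee\bigvee_{u\cap v=\emptyset}\tv{s\in v}$. Covers are $\kappa$-small, so fewer than $\kappa$ of the $v$ suffice, and their union $w$ is still disjoint from $u$. Then $t[u\cup w,s]=\top$, so $[w,s]$ is a complement of $[u,s]$.

\fbox{$2\Rightarrow 1$} Let $s\in Mx(b)$ and $u\hookrightarrow x$. As $[u,\widetilde{s}\,]$ is complemented, there is an arrow $f:(y,s')\to(x\sqcup 1,\widetilde{s})$ such that $f^{-1}u$ has a complement $w$ in $Sub_\Cc(y)$. Its image $f(w)$ satisfies $u\cap f(w)=f(f^{-1}u\cap w)=\emptyset$. Also $f$ factors through $u\cup f(w)$, so $\widetilde{s}\in\Gamma M(u\cup f(w))$. Restricting to $b$ gives $s\in M(u\cup v)(b)$, where $v=x\cap f(w)$ is disjoint from $u$.
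\end{proof}

The following takes the place of Section 3. We use the categorical method of diagrams of \cite[Section 3]{bvalued}, with one result of that paper \cite[Theorem 4.1.i)]{bvalued}: if $F:\Cc\to\Set$ preserves $\kappa$-small limits, then the $\kappa$-filtered $2$-colimit $\Cc_F$ of the slices $\Cc/x$ over $(\int F)^{op}$, taken along the pullback functors, is $\kappa$-coherent, and so is the canonical functor $\Cc\to\Cc_F$. The reason is that each axiom concerns a $\kappa$-small diagram, which comes from a single slice. Weak compactness is what makes the cotrees $\kappa$-small.

\begin{proposition}\label{realize}
Suppose that $Sh(B)$ can realize $\kappa$-types. Let $r:L\to Id_\kappa(B)$ be a $\kappa$-homomorphism with $r\psi(b)=b$ for all $b$. Then there is a homomorphism $\alpha:M\Rightarrow N$ such that $r[u,s]\leq\tv{\alpha s\in u}$ for all $[u,s]\in L$.
\end{proposition}

\begin{proof}
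Let $\varphi:\Cc\to\Dd=\Cc_{\Gamma M}$ be the canonical functor. Subterminal objects of a filtered colimit, and inclusions between them, appear at some index, so $Sub_\Dd(1)=L$. For $s\in\Gamma Mx$ let $\delta(s):1\to\varphi x$ be given by the diagonal $x\to x\times x$, in the slice $\Cc/x$ at the index $(x,s)$. In that slice we see that
\[
\delta(s)^{-1}(\varphi u)=[u,s]\qquad\text{and}\qquad\varphi f\circ\delta(s)=\delta(Mf(s))\quad\text{for }f:x\to y.
\]
Indeed, the diagonal pulls $u\times x$ back to $u$, and both sides of the second equation are $\langle f,id\rangle:x\to y\times x$.

Choose a $\kappa$-coherent $\chi:\Dd\to Sh(B)$ with $r\leq\chi$ on $L$. Put $N=\chi\varphi$ and $\gamma(s)=\chi(\delta(s))$. Then $\gamma:\Gamma M\Rightarrow\Gamma N$ is natural, and
\begin{equation}\label{ineq}
r[u,s]\leq\chi[u,s]=\tv{\gamma s\in u}.
\end{equation}
It remains to extend $\gamma$ to local sections.

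Apply \eqref{ineq} to $e_b$ and the two summands of $1\sqcup 1$. It shows that $\gamma e_b$ lies in the first summand over $b$ and in the second over $\neg b$. That is, $\gamma e_b=e_b$. In either model, the sections $\widetilde{s}$ with $s$ defined over $b$ are exactly the global sections of $x\sqcup 1$ that $x\sqcup 1\to 1\sqcup 1$ sends to $e_b$. Hence the formula $\widetilde{\alpha s}=\gamma\widetilde{s}$ defines maps $\alpha:Mx(b)\to Nx(b)$. Naturality of $\gamma$ at the arrows $f\sqcup 1$ makes them natural in $x$, and naturality at $x\hookrightarrow x\sqcup 1$ gives $\alpha=\gamma$ for $b=\top$.

Finally, let
\[
m:(x\sqcup 1)\times(1\sqcup 1)\cong(x\sqcup 1)\sqcup(x\sqcup 1)\longrightarrow x\sqcup 1
\]
be the identity on the first copy and constantly $*$ on the second. For $c\leq b$ it sends $(\widetilde{s},e_c)$ to $\widetilde{s|_c}$, in either model. Since $\gamma$ commutes with pairing and with $m$, and fixes $e_c$, we get $\alpha(s|_c)=(\alpha s)|_c$.
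\end{proof}

\begin{remark}
The extension of $\gamma$ is a hands-on instance of the principle that a $Sh(B)$-valued model is determined by its global sections, see \cite[Lecture 16X]{lurie} and \cite[Section 4]{bvalued}. For $r=r_\beta$, the proposition together with \eqref{tilde} and \eqref{rbeta} gives $\beta\leq tp_N\circ\alpha$. This is \cite[Theorem 3.7]{posclosed}, the subject of the appendix there.
\end{remark}

\begin{theorem}[{\cite[Theorem 5.15]{posclosed}}]
Suppose that $Sh(B)$ can realize $\kappa$-types. The following are equivalent:
\begin{enumerate}
\item $M$ is positively closed.
\item $tp_M$ is the only natural transformation $M\Rightarrow S_\Cc$.
\item $t$ is the only $\kappa$-homomorphism $r:L\to Id_\kappa(B)$ with $r\psi(b)=b$ for all $b\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\fbox{$1\Rightarrow 3$} Let $r$ be such a homomorphism. If $b\leq t(\ell)$, then $\psi(b)\leq\ell$ by Proposition \ref{psi}, so $b\leq r(\ell)$. Hence $t\leq r$. The map $\alpha$ of Proposition \ref{realize} is elementary, so $r[u,s]\leq\tv{\alpha s\in u}=t[u,s]$.

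\fbox{$3\Rightarrow 2$} For any $\beta$, the second equation of \eqref{rbeta} gives $r_\beta=t$. The first then gives $\beta=tp_M$.

\fbox{$2\Rightarrow 1$} Any homomorphism $\alpha:M\Rightarrow N$ satisfies $tp_N\circ\alpha=tp_M$, which says that $\alpha$ is elementary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{byp} I.~Ben Yaacov and B.~Poizat. Fondements de la logique positive. \emph{Journal of Symbolic Logic}, 72(4):1141--1162, 2007.

\bibitem{ellerman} D.~P.~Ellerman. Sheaves of structures and generalized ultraproducts. \emph{Annals of Mathematical Logic}, 7:163--195, 1974.

\bibitem{halmos} S.~Givant and P.~Halmos. \emph{Introduction to Boolean Algebras}. Springer, 2009.

\bibitem{kw} M.~Kamsma and J.~Wrigley. Existentially closed models and locally zero-dimensional toposes. arXiv:2406.02788, 2024.

\bibitem{bvalued} K.~Kanalas. $Sh(B)$-valued models of $(\kappa,\kappa)$-coherent categories. \emph{Applied Categorical Structures}, 33(2), 2025. arXiv:2306.05345.

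\bibitem{posclosed} K.~Kanalas. Positively closed $Sh(B)$-valued models. \emph{Annals of Pure and Applied Logic}, article 103726, 2026. arXiv:2409.11231.

\bibitem{lurie} J.~Lurie. \emph{Categorical Logic}. Lecture notes, Harvard University, 2018.

\bibitem{makkai} M.~Makkai and G.~E.~Reyes. \emph{First Order Categorical Logic}. Lecture Notes in Mathematics 611. Springer, 1977.

\bibitem{pierce} R.~S.~Pierce. \emph{Modules over Commutative Regular Rings}. Memoirs of the American Mathematical Society 70, 1967.

\bibitem{rw} M.~Rogers and J.~Wrigley. A counterexample to Kanalas' problem of continuously realising types. arXiv:2608.25688, 2026.

\bibitem{sikorski} R.~Sikorski. A theorem on extension of homomorphisms. \emph{Annales de la Soci\'et\'e Polonaise de Math\'ematique}, 21:332--335, 1948.

\bibitem{ulrich} D.~Ulrich. Keisler's order and full Boolean-valued models. arXiv:1810.05335, 2018.

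\end{thebibliography}

\end{document}
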